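# Rigidity at the endpoint of the sphere theorem for intermediate Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n$ be complete and simply connected with $\mathrm{Ric}_k\ge k$. We prove that if one point of $M$ has conjugate radius at least $\pi/2$, then $M$ is $(n-k)$-connected or isometric to a projective space. This follows from a rigidity theorem for immersed hypersurfaces of focal radius at least $\pi/4$. We also settle the endpoint case of the Guijarro–Wilhelm connectivity principle in codimension one.

## 1. Introduction

We write $\mathrm{Ric}_k\ge k$ if $\sum_{i=1}^k\sec(u,e_i)\ge k$ for all orthonormal $u,e_1,\dots,e_k$. A *projective space* means $\mathbb CP^q$ or $\mathbb HP^q$ with $q\ge2$, or $\mathbb OP^2$, with the symmetric metric whose curvatures lie in $[1,4]$.

### Known results

Let $M^n$ be complete and simply connected with $\mathrm{Ric}_k\ge k$. Guijarro and Wilhelm [GW2] proved the following two theorems (see also Xia's earlier sphere theorem [X]).

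* **(A)** If $\mathrm{conj}_p>\pi/2$ for some $p$, then $M$ is $(n-k)$-connected.
* **(B)** Let $N^\ell\subset M$ be closed, connected and embedded. If its focal radius is $>r$ and its shape operators satisfy $|\mathrm{tr}_WS_v|\le k\tan r$ on all tangent $k$-planes $W$, then $N\hookrightarrow M$ is $(2\ell-n-k+2)$-connected.

Both statements fail if the strict inequality is made weak.

The endpoint results for (A) that I know of concern $k=1$. They are Berger's rigidity theorem, the diameter rigidity theorem of Gromoll–Grove and Wilking [GG, W1], and Schmidt's theorem [S]. Schmidt shows that if $\sec\ge1$ and the conjugate radius is at least $\pi/2$ at *every* point, then $M$ is homeomorphic to a sphere or isometric to a projective space.

For hypersurfaces, rigidity at focal or normal injectivity radius $\pi/4$ is known in dimension three [Z, HKKZ] and in the round sphere [Ge]. Gromov [Gr] suggested an analogous statement for bands with $\sec\ge1$. Recently Chow and Wan [CW] proved the focal bound $\pi/4$, with rigidity, for immersed hypersurfaces with $b_k\neq0$, $k\le (n-1)/2$. They assume $\mathrm{Ric}_k\ge k$ together with a lower bound on the Weitzenböck curvature on $k$-forms. They also treat the standard $\mathbb CP^q$ and $\mathbb HP^q$.

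### New results

Throughout the paper, **$M^n$ is complete and simply connected, $\mathrm{Ric}_k\ge k$, and $1\le k\le n-2$.** For $k=n-1$, statement (A) says nothing.

**Theorem 1.** *Suppose $\mathrm{conj}_p\ge\pi/2$ at some point $p$. Then $\mathrm{inj}_p=\mathrm{conj}_p$, and $M$ is $(n-k)$-connected or isometric to a projective space. In particular, if $k\le n/2$, then $M$ is homeomorphic to a sphere or isometric to a projective space.*

Every projective space satisfies the hypotheses for every $k$, so Theorem 1 identifies exactly the counterexamples to (A) at the endpoint.

A *linear subspace* is a great subsphere of the unit sphere, or a projective subspace (over the same algebra) of a projective space.

**Theorem 2.** *Let $F:N^{n-1}\to M$ be an immersion of a closed connected manifold with focal radius $\ge\pi/4$. Then one of the following holds.*

1. *$F$ is an $(n-k)$-connected embedding with normal injectivity radius $\ge\pi/4$.*
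2. *$M$ is isometric to the unit sphere or a projective space, and $F$ covers the tube of radius $\pi/4$ around a linear subspace of real dimension $m\in[k,n-2]$.*

In case 1, Lefschetz duality on either side of $N$ gives $H_i(N;\mathbb Z)=0$ for $k\le i\le n-1-k$. Thus any homology in this range forces the focal radius to be at most $\pi/4$, with equality only in case 2. For simply connected $M$, this removes the Weitzenböck hypothesis from the estimate of [CW].

**Theorem 3.** *Let $0<r<\pi/2$. Let $F:N^{n-1}\to M$ be an immersion of a closed connected manifold with focal radius $\ge r$, and suppose that*
$$|\mathrm{tr}_WS_v|\le k\tan r \tag{1}$$
*for all unit normals $v$ and tangent $k$-planes $W$. Then one of the following holds.*

1. *$F$ is an $(n-k)$-connected embedding with normal injectivity radius $\ge r$.*
2. *$F(N)=\{\exp(ru):u\in\nu^1\Sigma\}$, where $\nu^1\Sigma$ is the unit normal bundle of a closed, connected, immersed, totally geodesic submanifold $\Sigma$ of dimension $m\in[k,n-2]$.*

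Theorem 3 is the endpoint of (B) for hypersurfaces. I do not treat the endpoint of (B) in higher codimension.

### Tools

Besides standard Morse theory of path spaces [M] and the Gromoll–Meyer splitting lemma [GM], we use three published results.

* **Bony's maximum principle** [B; see also BS]. Let $g\ge0$ be smooth, and suppose $\sum_i\mathrm{Hess}\,g(X_i,X_i)\le C|\nabla g|$ for smooth vector fields $X_i$. Then $\{g=0\}$ is invariant under the local flow of every smooth linear combination of the $X_i$.
* **Focal rigidity** [GW1, Theorems A and B]. A submanifold of $M$ of dimension $\ge k$ has focal radius $\le\pi/2$. If a closed embedded one has focal radius $\pi/2$, then $M$ is a sphere or a projective space with a standard metric.
* **Zhu's theorem** [Z]. An immersed torus in a $3$-sphere with $\sec\ge1$ has focal radius $\le\pi/4$, and equality forces the metric to be round.

The last two are used only in §6, to identify the metric.

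The mountain pass argument in §5 is modelled on the injectivity radius estimates in [CG, KS], and Lemma 3.1 adapts ideas from Federer's theory of positive reach [F]. Bony's principle was applied to weak quarter-pinching, in a different way, in [BS].

## 2. Comparison and propagation

In §§2–5 we assume the hypotheses of Theorem 3. By averaging, the curvature bound and (1) also hold with $k$ replaced by any $m\ge k$. In particular, $M$ is compact.

Let $Y$ be the unit normal bundle of $F$, a closed $(n-1)$-manifold. Let $\mathcal T$ be the set of normal vectors of length $<r$. The normal exponential map $\exp^\perp$ is a local diffeomorphism on $\mathcal T$. For $v\in Y$, with geodesic $\gamma_v$, put
$$\Phi_t(v)=\gamma_v(t),\qquad \varphi=\Phi_r,\qquad G(v)=\gamma_v'(r),\qquad T_v=\operatorname{im}d\varphi_v .$$
The map $G$ is an immersion into the unit tangent bundle, and it is an embedding if $F$ is. The *rank* of $v$ is $\dim T_v$.

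The $N$-Jacobi fields along $\gamma_v$ are $J_\xi(t)=d\Phi_t(\xi)$ for $\xi\in T_vY$. The symmetry of $\langle J_\xi',J_\eta\rangle$ gives an orthogonal splitting
$$G(v)^\perp=T_v\oplus\{J_\xi'(r):\xi\in\ker d\varphi_v\}. \tag{2}$$
At nonfocal times define $S_v(t)J_\xi(t)=J_\xi'(t)$, so that $S_v(0)=S_v$. Let $\Pi$ be the projection onto the second summand in (2). Taylor expansion in a parallel frame gives
$$S_v(t)=(t-r)^{-1}\Pi+O(1)\qquad(t\to r). \tag{3}$$

Set
$$H_v=\{\xi\in T_vY: J_\xi(t)/\cos(r-t)\text{ is parallel on }[0,r]\}.$$
Then $d\varphi$ is injective on $H_v$, and $J'_\xi(r)=0$ for $\xi\in H_v$. We call $v$ *rigid* if $\dim H_v$ equals the rank of $v$. Note that $\dim H_v$ is upper semicontinuous in $v$, while the rank is lower semicontinuous.

For normal fields along $\gamma_v|_{[0,t]}$, write
$$I_t(X)=\langle S_vX(0),X(0)\rangle+\int_0^t\big(|X'|^2-\langle R(X,\gamma_v')\gamma_v',X\rangle\big).$$
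For $e\perp\gamma_v'(t)$, let $X_e(s)=\frac{\cos(r-s)}{\cos(r-t)}E(s)$, where $E$ is parallel and $E(t)=e$.

**Lemma 2.1.** *Let $t\in(0,r+\pi/2)$ be nonfocal for $v$, with $j$ focal points in $(0,t)$, counted with multiplicity.*

*(a) If $m=n-1-j\ge k$, the $m$ smallest eigenvalues of $S_v(t)$ have sum at most $m\tan(r-t)$.*

*(b) If $t<r$, then $\mathrm{tr}_WS_v(t)\le m\tan(r-t)$ for every subspace $W\subset\gamma_v'(t)^\perp$ of dimension $m\ge k$. If equality holds, then $X_e$ is an $N$-Jacobi field for all $e\in W$.*

*Proof.* On any $m$-plane with $m\ge k$, the quadratic form $e\mapsto I_t(X_e)$ has trace at most
$$\frac{m}{\cos^2(r-t)}\Big(\sin r\cos r-\int_0^t\cos2(r-s)\,ds\Big)=m\tan(r-t).$$
Write $X_e=J+Z_e$, with $J$ an $N$-Jacobi field and $Z_e(t)=0$. Then
$$I_t(X_e)=\langle S_v(t)e,e\rangle+I_t(Z_e).$$
On fields vanishing at $t$, the form $I_t$ has index $j$. So $I_t(Z_e)\ge0$ for $e$ in a subspace of codimension at most $j$, which gives (a). If $t<r$, the form is positive definite on these fields, which gives (b). ∎

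### The path space

Let $\mathcal P$ be the Hilbert manifold of triples $(a,c,b)$, where $a,b\in N$ and $c:[0,2r]\to M$ is an $H^1$ path from $F(a)$ to $F(b)$. It is connected. Let $\mathcal E=\int_0^{2r}|c'|^2$.

The nonconstant critical points of $\mathcal E$ are the geodesics normal to $N$ at both ends. Those with $\mathcal E=2r$ have length $2r$, and we call them *chords*. We identify a chord with the pair $(v,w)\in Y\times Y$ of its initial and reversed final velocities. Thus chords are the pairs with $G(w)=-G(v)$.

**Lemma 2.2** (cf. [GW2]). *A critical point of length $\ell>2r$ has index at least $n-k$.*

*Proof.* Parametrize by arclength. Put $\lambda=2r/\ell<1$ and $\chi(t)=\cos(\lambda t-r)$. Consider the second variation of $\chi E$ as a quadratic form in the parallel normal field $E$. Its trace on any $k$-plane is at most
$$k\Big(\sin2r+\lambda\int_{-r}^r\sin^2-\lambda^{-1}\int_{-r}^r\cos^2\Big)<0 .$$
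So at most $k-1$ of its $n-1$ eigenvalues are nonnegative. ∎

### Tight chords

For a chord $(v,w)$, let $K_{v,w}$ be the set of $a$ near $v$ such that $(a,b)$ is a chord for some $b$ near $w$. Its germ at $v$ is well defined because $G$ is an immersion.

For small $\delta>0$, the time $r+\delta$ is nonfocal for $w$. So the formula $d_w(\gamma_b(t))=t$, for $(b,t)$ near $(w,r+\delta)$, defines a smooth function $d_w$ near $\gamma_w(r+\delta)=\gamma_v(r-\delta)$. Put
$$g_\delta(a)=d_w(\gamma_a(r-\delta))-(r+\delta).$$
We call the chord *tight* if, for every small $\delta$, we have $g_\delta\ge0$ near $v$.

**Lemma 2.3.** *Let $(v,w)$ be a tight chord whose ends both have rank $m\ge k$. Then $v$ is rigid. Moreover, near $v$ there is a smooth $m$-dimensional distribution $\mathcal H$ with $\mathcal H_v=H_v$ such that $K_{v,w}$ is invariant under the local flows of sections of $\mathcal H$.*

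*Proof.* Replacing $[0,r]$ by $[0,r-\delta]$ in the definition of $H_v$ gives subspaces that decrease to $H_v$ as $\delta\downarrow0$. Fix $\delta$ so small that this subspace equals $H_v$. By (3), we may also assume that the $m$ smallest eigenvalues of $S_w(r+\delta)$ are strictly less than the others, and that $w$ has exactly $n-1-m$ focal points in $(0,r+\delta)$.

Write $g=g_\delta$. Identify a neighbourhood of $v$ with its image under $\Phi_{r-\delta}$, with the induced metric and unit normal $\mathbf n=\gamma_a'(r-\delta)$. The tangential part of the unit vector $\nabla d_w$ is $\nabla g$, so $|\nabla d_w+\mathbf n|\le C|\nabla g|$. At a zero of $g\ge0$ we have $\nabla g=0$. Hence $K_{v,w}=\{g=0\}$ near $v$.

For tangent vectors $X$,
$$\mathrm{Hess}\,g(X,X)=\mathrm{Hess}\,d_w(X,X)-\langle\nabla d_w,\mathbf n\rangle\langle S_a(r-\delta)X,X\rangle. \tag{4}$$
The eigenspaces for the $m$ smallest eigenvalues of $\mathrm{Hess}\,d_w$ on $(\nabla d_w)^\perp$ span a smooth bundle $W$. By Lemma 2.1(a),
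$$\mathrm{tr}_W\mathrm{Hess}\,d_w\le-m\tan(\delta+g).$$
Let $\mathcal H$ be the orthogonal projection of $W$ to $\mathbf n^\perp$. It differs from $W$ by $O(|\nabla g|)$. So (4) and Lemma 2.1(b) give
$$\mathrm{tr}_{\mathcal H}\mathrm{Hess}\,g\le-m\tan(\delta+g)+m\tan\delta+C|\nabla g|\le C|\nabla g| .$$
Bony's principle gives the invariance.

At $v$ we have $\nabla g=0$ and $\mathrm{Hess}\,g\ge0$, so equality holds in Lemma 2.1(b) on $\mathcal H_v$. Thus $\mathcal H_v\subset H_v$. Since $\dim H_v\le m$, the two spaces are equal. ∎

## 3. The case of an embedded tube

In this section, assume that $\exp^\perp$ is injective on $\mathcal T$. Then $N$ is embedded, and $\mathrm{dist}(N,\gamma_a(t))=t$ for $a\in Y$ and $0\le t\le r$. Let $B=\{\mathrm{dist}(N,\cdot)\ge r\}$, which contains $\varphi(Y)$.

Every chord is tight. Indeed, $\gamma_b$ needs time at least $\delta$ to travel from $\varphi(b)\in B$ to a point at distance $r-\delta$ from $N$.

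**Lemma 3.1.** *Let $(v,w)$ be a chord with midpoint $x$. Then $T_v=T_w$, and $G$ maps $\varphi^{-1}(x)$ onto the unit sphere of $T_v^\perp\subset T_xM$.*

*Proof.* Let $\mathcal C$ be the tangent cone of $B$ at $x$, that is, the set of limits of $X_i/s_i$ with $\exp_xX_i\in B$ and $s_i\downarrow0$. Clearly $T_v\subset\mathcal C$. We show the reverse inclusion.

For small $\delta$, put
$$D(a,X)=\mathrm{dist}(\gamma_a(r-\delta),\exp_xX)-\delta .$$
This function is nonnegative when $\exp_xX\in B$. If $\varphi(a)=x$, it is smooth near $(a,0)$, and
$$D(a,X)=\langle G(a),X\rangle+O(|X|^2). \tag{5}$$
Applying (5) to $v$ and $w$ shows that $\mathcal C\perp G(v)$, and that $D(v,X)\le C|X|^2$ for small $X$ with $\exp_xX\in B$.

Let $a(\sigma)$ be a curve through $v$ with $a'(0)=\xi\in\ker d\varphi_v$. Then $\varphi(a(\sigma))$ is within $O(\sigma^2)$ of $x$, so the first variation formula gives
$$D(a(\sigma),X)=D(v,X)+\sigma\langle J_\xi'(r),X\rangle+O\big((|\sigma|+|X|)^3\big).$$
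Let $e=\lim X_i/|X_i|$ be a unit vector of $\mathcal C$, and take $\sigma=\lambda|X_i|$. In the limit we get $0\le C+\lambda\langle J_\xi'(r),e\rangle$ for every real $\lambda$. So $e\perp J_\xi'(r)$, and (2) gives $e\in T_v$. Hence $\mathcal C=T_v$, and likewise $\mathcal C=T_w$. By (5), $G(\varphi^{-1}(x))\perp T_v$.

Conversely, let $u\perp T_v$ be a unit vector. For small $s>0$, the point $\exp_x(su)$ is not in $B$. So it equals $\gamma_{a_s}(r-\tau_s)$ for some $a_s\in Y$ and $0<\tau_s\le s$. Any limit point $e$ of $s^{-1}\exp_x^{-1}\varphi(a_s)$ lies in $T_v$ and satisfies $|e-u|\le1$, so $e=0$. Therefore $G(a_s)\to-u$. Since $Y$ is compact, $-u\in G(Y)$. ∎

**Proposition 3.2.** *Either $F$ is $(n-k)$-connected, or some component $Y_0$ of $Y$ consists of rigid vectors of constant rank $m\in[k,n-2]$ and $\varphi|_{Y_0}$ has connected fibres.*

*Proof.* Let $K\subset Y$ be the set of initial vectors of chords that have rank $\ge k$.

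Suppose $K=\emptyset$. Then the midpoint of each chord is focal with multiplicity at least $n-k$. There are no shorter nonconstant critical points. Together with Lemma 2.2, this shows that every nonconstant critical point has index at least $n-k$. By Morse theory, $(\mathcal P,N)$ is $(n-k-1)$-connected. Since $\pi_i(\mathcal P,N)\cong\pi_{i+1}(M,N)$, as in [W2], the map $F$ is $(n-k)$-connected.

Now let $v\in K$ have rank $m$. By Lemmas 3.1 and 2.3, $v$ is rigid. The fibre of $\varphi$ through $v$ is a smooth $(n-1-m)$-sphere with tangent space $\ker d\varphi_v$, and near $v$ it lies in $K_{v,w}$. Since $H_v$ is complementary to $\ker d\varphi_v$, flowing this sphere along $\mathcal H$ sweeps out a neighbourhood of $v$. Thus $K_{v,w}$ is a neighbourhood of $v$, and $K$ is open.

On $K$ the rank equals $\dim H_v$. By the two semicontinuity properties, $K$ is closed and the rank is locally constant on it. Let $Y_0$ be a component of $K$.

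Suppose $m=n-1$. Since $N$ separates $M$, both points of each fibre lie in $Y_0$, and they have neighbourhoods with the same image under $\varphi$. So $\varphi(Y_0)$ is a closed, embedded, one-sided hypersurface. This contradicts $\pi_1M=0$. Hence $m\le n-2$, and the fibres are connected spheres. ∎

## 4. Vectors of rank $n-2$

We now drop the assumption that the tube is embedded. Put $\zeta(\theta)=(\cos\theta,\sin\theta)$.

Let $v$ have rank $n-2$. Choose coordinates $(y,z)\in\mathbb R^{n-2}\times\mathbb R^2$ near $\varphi(v)$ such that, at $\varphi(v)$, the $\partial_{y_i}$ span $T_v$ and the $\partial_{z_i}$ form an orthonormal basis of $T_v^\perp$. For $a$ near $v$, the covector dual to $-G(a)$ is a positive multiple of
$$\zeta(\theta)\cdot dz-\eta\cdot dy .$$
This defines smooth functions $\theta(a)$ and $\eta(a)$.

**Lemma 4.1.** *The functions $(y\circ\varphi,\theta)$ are coordinates on $Y$ near $v$. In these coordinates, $z=z\circ\varphi$ satisfies*
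$$\eta=\zeta\cdot z_y,\qquad z_\theta=\rho\,\zeta'(\theta)\quad\text{with }\rho\ge0 .$$

*Proof.* The kernel of $d(y\circ\varphi)_v$ is the line $\ker d\varphi_v$. For $\xi\ne0$ in this line, (2) gives
$$0\neq-J_\xi'(r)=d\theta(\xi)\,\zeta'\cdot\partial_z .$$
This proves the first claim. The two identities, for some smooth function $\rho$, express that $G$ is orthogonal to the image of $d\varphi$.

To find the sign of $\rho$, apply the same construction to $\Phi_t$ and $\gamma_a'(t)$ for $t$ near $r$. This gives coordinates and a function $\rho_t(a)$, all smooth in $t$, on a fixed connected neighbourhood of $v$. For $t<r$ the map $\Phi_t$ is an immersion, so $\rho_t$ vanishes nowhere.

Let $\xi_t$ be the coordinate vector $\partial_\theta$ at $v$ for time $t$. In coordinates,
$$d\Phi_t(\xi_t)=(r-t)\,\zeta'\cdot\partial_z+d\varphi(\xi_t-\xi_r)+O((r-t)^2).$$
The middle term has no $z$-component, so $\rho_t(v)=(r-t)+O((r-t)^2)$. Hence $\rho_t>0$ for $t<r$, and $\rho\ge0$. ∎

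The next lemma replaces Lemma 3.1 when the tube may overlap itself.

**Lemma 4.2.** *Let $\iota:L\to Y$ be an immersion of a closed $(n-2)$-manifold. Suppose that every $\iota(y)$ has rank $n-2$ and that $d\iota(T_yL)=H_{\iota(y)}$. Then $f=\varphi\circ\iota$ is an immersion. For each $y\in L$, the map $G$ sends small neighbourhoods of $\iota(y)$ onto neighbourhoods of $G(\iota(y))$ in the unit normal bundle of $f$.*

*Proof.* Put $m=n-2\ge k$. The map $f$ is an immersion because $d\varphi$ is injective on each $H_v$. By the definition of $H_v$, the unit normal $\nu=-G\circ\iota$ satisfies
$$\nabla\nu=0,\qquad R(e,\nu)\nu=e\quad\text{for } e\text{ tangent to }f. \tag{6}$$
After passing to a double cover if necessary, complete $\nu$ to an orthonormal normal frame $(\nu,\mu)$. This frame is parallel for the normal connection, and we use it to identify normal vectors with $\mathbb R^2$.

Apply Lemma 4.1 in the Fermi coordinates $(y,z)\mapsto\exp_{f(y)}z$. By compactness and the uniqueness of local inverses, we obtain a local diffeomorphism $a:L\times(-\varepsilon,\varepsilon)\to Y$ with $a(y,0)=\iota(y)$ and
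$$\varphi(a(y,\theta))=\exp_{f(y)}z(y,\theta),\qquad z(y,\theta)=\int_0^\theta\rho(y,s)\,\zeta'(s)\,ds .$$
Here $\rho\ge0$, and $\rho(y,0)=0$ by the rank assumption. It suffices to prove that $z=0$ for small $\theta$, for then $-G(a(y,\theta))=\cos\theta\,\nu+\sin\theta\,\mu$.

*Step 1: a mean curvature inequality.* For small $\theta$, the map $f_\theta=\varphi(a(\cdot,\theta))$ is an immersion with unit normal $\nu_\theta=-G(a(\cdot,\theta))$. Let $\mathbf H_\theta$ be its mean curvature vector, the trace of its second fundamental form. Choose $N$-Jacobi fields $J_1,\dots,J_m$ whose values at $r$ form an orthonormal tangent basis for $f_\theta$. Apply Lemma 2.1(b) to the span of the $J_i(t)$ and let $t\uparrow r$. This gives
$$\langle\mathbf H_\theta,\nu_\theta\rangle=\sum_i\langle J_i'(r),J_i(r)\rangle\le0. \tag{7}$$
Since $\|z(\cdot,\theta)\|_{C^2}=O(\theta^2)$, the left side equals $\sin\theta\,\langle\mathbf H_0,\mu\rangle+O(\theta^2)$. Both signs of $\theta$ are allowed, so $f$ is minimal.

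The linearization of mean curvature at a minimal immersion is the Jacobi operator. So (7) yields
$$\zeta(\theta)\cdot(\Delta z+\mathcal Rz)\le C\|z(\cdot,\theta)\|_{C^2(L)}^2, \tag{8}$$
where, with $A_u$ the shape operator of $f$ and $e_i$ an orthonormal tangent basis,
$$\langle\mathcal Ru,u\rangle=\sum_i\langle R(e_i,u)u,e_i\rangle+|A_u|^2\ge m|u|^2 .$$
By (6), equality holds for $u=\nu$. Hence $\mathcal R=\mathrm{diag}(m,m+\kappa)$ for a function $\kappa\ge0$.

Since $\rho\ge 0$, we have $z_2\sin\theta\ge0$. Put $h=\zeta(\theta)\cdot z$. Integrating (8) over $L$ with $\theta$ fixed gives
$$\int_Lh(\cdot,\theta)\le C\|z(\cdot,\theta)\|_{C^2}^2. \tag{9}$$

*Step 2: $h\ge c|z|^{3/2}$ for a uniform $c>0$.* Fix $y$ and a small $\theta>0$; the case $\theta<0$ is symmetric. We have
$$h=\int_0^\theta\rho(s)\sin(\theta-s)\,ds,\qquad |z|\le\alpha:=\int_0^\theta\rho(s)\,ds .$$
We may assume $\alpha>0$. Let $\Lambda$ be a uniform Lipschitz constant for $\rho$. Since $\rho\ge0$ and $\rho(0)=0$, we have $\rho(s)^2\le2\Lambda\int_0^s\rho\le2\Lambda\alpha$.

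Put $\tau=\alpha/(2\sqrt{2\Lambda\alpha})$. The interval $[\theta-\tau,\theta]$ contributes at most $\alpha/2$ to $\int_0^\theta\rho$. Therefore $h\ge\frac\alpha2\sin\tau\ge c\alpha^{3/2}$.

*Step 3: interpolation.* Each $C^s$ norm of $z(\cdot,\theta)$ is bounded uniformly for small $\theta$. The Gagliardo–Nirenberg inequality, with $s$ large, gives $\|z\|_{C^2}\le C\|z\|_{L^{3/2}}^{7/8}$. Combining this with (9) and Step 2,
$$\|z(\cdot,\theta)\|_{L^{3/2}}^{3/2}\le C\|z(\cdot,\theta)\|_{L^{3/2}}^{7/4}.$$
The norm tends to zero as $\theta\to0$, so it vanishes for all small $\theta$. ∎

## 5. The case of an overlapping tube

Call $(a,c,b)\in\{\mathcal E<2r\}$ *trivial* if $c$ lifts through $\exp^\perp$ to a path in $\mathcal T$ from $0_a$ to $0_b$. Let $\mathcal A$ be the set of trivial elements, and let $\mathcal A'=\{\mathcal E<2r\}\setminus\mathcal A$.

Both sets are open. Indeed, a path with $\mathcal E<2r$ can be cut into two pieces of length $<r$. By the Gauss lemma, the pieces lift to $\mathcal T$ starting from $0_a$ and $0_b$, and the lifts depend continuously on the path. Since $\exp^\perp|_{\mathcal T}$ is a local diffeomorphism, agreement of the lifts at the cutting time is an open and closed condition.

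A *pass* is a point of $\mathcal K=\overline{\mathcal A}\cap\overline{\mathcal A'}$. Every pass has $\mathcal E=2r$, and $\mathcal K$ is invariant under reversal of paths.

**Lemma 5.1.** *If $\exp^\perp$ is not injective on $\mathcal T$, then $\mathcal K\ne\emptyset$. Every pass is a tight chord $(v,w)$, both of its ends have rank $n-2$, and $T_v=T_w$. Every chord sufficiently near a pass is a pass.*

*Proof.* *Chords in $\overline{\mathcal A}$ have focal midpoints.* Suppose $r$ is nonfocal for the end $v$ of a chord. Then $\exp^\perp$ is a local diffeomorphism along $\{tv:0\le t\le r+\varepsilon\}$. Initial parts of nearby paths lift close to this segment, so their lifts leave $\mathcal T$, and these paths are not trivial. Thus the midpoint of a chord in $\overline{\mathcal A}$ is focal from both ends. In particular, such a chord has positive index.

*Existence.* If two distinct vectors of $\mathcal T$ have the same image, their radial segments concatenate to an element of $\mathcal A'$. So $\mathcal A'\neq\emptyset$.

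By Lemma 2.2, all critical points above level $2r$ have index at least $n-k\ge2$. Hence $\{\mathcal E\le c\}$ is connected for every regular value $c>2r$. In a fixed finite-dimensional model of broken geodesics, the sublevels with $c<2r+1$ are compact. By Sard's theorem we may let $c\downarrow 2r$ through regular values, and the nested intersection is connected. The standard deformation onto the model does not increase energy, so $\{\mathcal E\le2r\}$ is connected.

This set equals $\overline{\mathcal A}\cup\overline{\mathcal A'}\cup Z$, where $Z$ is the closed set of chords of index zero. We have shown that $Z\cap\overline{\mathcal A}=\emptyset$. Hence $\mathcal K\ne\emptyset$.

*Local structure.* No neighbourhood of a pass meets $\{\mathcal E<2r\}$ in a connected set. So a pass is a critical point, that is, a chord $(v,w)$. The splitting lemma gives coordinates centred at it in which
$$\mathcal E=2r-|s|^2+\beta(x)+|u|^2,\qquad\beta(0)=0,$$
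where the dimension of the $s$-space is the index, and so is positive.

Take a product of balls on which $|s|<\varepsilon$ and $|\beta|<\varepsilon^2/4$. Within $\{\mathcal E<2r\}$, we can first move $u$ to $0$, then increase $|s|$ to at least $\varepsilon/2$, and then move $x$ to $0$. So this local sublevel is connected if the index is at least two. It is also connected if $\beta$ takes a negative value.

Consequently the index is one, $\beta\ge0$, and the local sublevel has two components, given by the sign of $s$. One lies in $\mathcal A$ and the other in $\mathcal A'$. A nearby chord has $s=u=0$ and $\beta(x)=0$, so it lies in the closure of both and is a pass. Since the index is one and the midpoint is focal from both ends, both ranks equal $n-2$.

*Tightness.* Fix a small $\delta$. For $a$ near $v$, let $c_a\in\mathcal P$ follow $\gamma_a$ on $[0,r-\delta]$ and then return to $N$, at constant speed, along the geodesic that defines $d_w$. If $g_\delta(a)<0$, then $\mathcal E(c_a)<2r$.

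The second segment of $c_v$ has an interior focal point. So there is a variation field supported on that segment with negative second variation. Extend it to a smooth family of variations $c_{a,\sigma}\in\mathcal P$ of $c_a$ that fix the first segment. The first variation in $\sigma$ vanishes for every $a$. Hence there are $c,\sigma_0>0$ such that
$$\mathcal E(c_{a,\sigma})\le\mathcal E(c_a)-c\sigma^2\qquad\text{for } a\text{ near }v\text{ and }|\sigma|\le\sigma_0 .$$
A direction of negative second variation has nonzero $s$-component. So one of $c_{v,\pm\sigma_0}$ lies in $\mathcal A$ and the other in $\mathcal A'$, and the same is true of $c_{a,\pm\sigma_0}$ for $a$ near $v$. If $g_\delta(a)<0$, then $\sigma\mapsto c_{a,\sigma}$ would join $\mathcal A$ to $\mathcal A'$ inside $\{\mathcal E<2r\}$, which is impossible. So the chord is tight.

*Tangent spaces.* By Lemma 2.3, each $\xi\in H_v$ is tangent to a smooth curve $a(\sigma)$ in $K_{v,w}$. The partners $b(\sigma)$ form a smooth curve, because $G$ is an immersion. Differentiating $\varphi(a(\sigma))=\varphi(b(\sigma))$ gives $T_v\subset T_w$. The ranks agree, so $T_v=T_w$. ∎

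**Proposition 5.2.** *If $\mathcal K\neq\emptyset$, then some component of $Y$ consists of rigid vectors of rank $n-2$.*

*Proof.* Regard $\mathcal K$ as a compact subset of $Y\times Y$. Near $(v,w)\in\mathcal K$, it is the graph over $K_{v,w}$ of a smooth map, namely $-G$ followed by a local left inverse of $G$. Let
$$L=\{(v,w)\in\mathcal K: K_{v,w}\text{ is not a neighbourhood of }v\}.$$
This set is compact. It is also invariant under reversal, because the partner map is a local diffeomorphism whenever $K_{v,w}$ is a neighbourhood of $v$.

It suffices to show that $L=\emptyset$. For then the projection of $\mathcal K$ to $Y$ is open and closed, and Lemmas 5.1 and 2.3 give the conclusion.

Let $(v,w)\in L$. Since $T_v=T_w$, we can apply Lemma 4.1 to both ends with the same coordinates $(y,z)$, centred at the midpoint. Use the angle $\theta$ near $v$ and $\theta+\pi$ near $w$. Let $z(y,\theta)$ and $z^*(y,\theta)$ be the resulting functions, and put $\hat z=z-z^*$. Then
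$$\hat z_\theta=\hat\rho\,\zeta',\qquad\hat\rho=\rho+\rho^*\ge0,\qquad K_{v,w}=\{\hat z=0,\ \zeta\cdot\hat z_y=0\}.$$

We claim that the slice $I=\{\theta:(0,\theta)\in K_{v,w}\}$ is an interval, possibly a single point. Let $\theta_1<\theta_2$ be nearby points of $I$. Then $\int_{\theta_1}^{\theta_2}\hat\rho\,\zeta'=0$, so $\hat\rho$ and $\hat z$ vanish on $\{0\}\times[\theta_1,\theta_2]$. Since $\hat\rho\ge0$, also $\hat\rho_y=0$ there, so $\hat z_y$ is constant on this segment. It is orthogonal to both $\zeta(\theta_1)$ and $\zeta(\theta_2)$, and so it is zero. This proves the claim.

Let $X_1,\dots,X_{n-2}$ be a frame for the distribution $\mathcal H$ of Lemma 2.3. Let $\Xi(x,\theta)$ be the image of $(0,\theta)$ under the time-one flow of $\sum x_iX_i$. Since $H_v$ is complementary to $\ker d\varphi_v=\mathbb R\,\partial_\theta$, the map $\Xi$ is a chart near $v$. By flow invariance, $\Xi(x,\theta)\in K_{v,w}$ if and only if $\theta\in I$.

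So near $v$, the frontier of $K_{v,w}$ is a smooth hypersurface whose tangent space at $v$ is $H_v$. This holds at every point of $L$. Thus $L$ is a closed smooth $(n-2)$-manifold, and its first projection to $Y$ satisfies the hypotheses of Lemma 4.2. By symmetry, so does its second projection.

The two projections give the same immersion $f:L\to M$. By Lemma 4.2, $G$ near $v$ and $-G$ near $w$ both parametrize a neighbourhood of $G(v)$ in the unit normal bundle of $f$. Hence $K_{v,w}$ is a neighbourhood of $v$, which contradicts $(v,w)\in L$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 3

Suppose alternative 1 fails. By Proposition 3.2, Lemma 5.1 and Proposition 5.2, some component $Y_0$ of $Y$ consists of rigid vectors of constant rank $m\in[k,n-2]$.

Since $Y_0$ is compact and $\varphi$ has constant rank on it, the space $\Sigma$ of connected components of fibres is a closed $m$-manifold, and $\varphi$ induces an immersion $\Sigma\to M$. The map $-G$ induces an immersion $Y_0\to\nu^1\Sigma$ between closed connected $(n-1)$-manifolds, which is therefore a covering.

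Rigidity gives $d\varphi(H_v)=T_v$, and $\nabla_\xi G=J_\xi'(r)=0$ for $\xi\in H_v$. So every shape operator of $\Sigma$ vanishes. Finally, $\gamma_v(0)=\exp(-rG(v))$ and $Y_0$ surjects onto $N$. This gives alternative 2. ∎

We record two facts from this proof. In alternative 2, $S_v$ has the eigenvalue $\tan r$ with multiplicity at least $m$ for every $v\in Y_0$. Also, $\Sigma$ is embedded whenever it comes from Proposition 3.2, and in particular whenever $m<n-2$.

### Proof of Theorem 2

Put $r=\pi/4$. The form $I_r$ is nonnegative on fields vanishing at $r$. Let $W\subset TN$ be an $m$-plane with $m\ge k$, and extend an orthonormal basis of $W$ to parallel fields $E_i$. Then
$$0\le\sum_iI_r\big(\sin(r-t)E_i\big)\le\tfrac12(\mathrm{tr}_WS_v+m). \tag{10}$$
Applying this known estimate (see [CW]) to $\pm v$ gives (1). So Theorem 3 applies.

Suppose alternative 1 fails, and let $\Sigma^m$ be as above. The normal geodesics of $\Sigma$ are $t\mapsto\gamma_v(r-t)$ for $v\in Y_0$. Hence the normal exponential map of $\Sigma$ is a local diffeomorphism on
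$$\mathcal D=\{u\in\nu\Sigma:|u|<\pi/2\}.$$
We first show that $M$ is a sphere or a projective space with a standard metric.

*Case $m<n-2$.* Then $\Sigma$ is embedded, and focal rigidity applies.

*Case $n=3$.* Then $k=m=1$, $M$ is a $3$-sphere, and $Y_0$ is a torus immersed with focal radius $\ge\pi/4$. By Zhu's theorem, $M$ is round.

*Case $m=n-2\ge2$.* Totally geodesic submanifolds with a common tangent space agree locally. So we may replace $\Sigma$ by its image in the Grassmann bundle of $M$, after which distinct points of $\Sigma$ have distinct tangent spaces. We claim that $\Sigma$ is then embedded.

Consider the immersion $F':\nu^1\Sigma\to M$, $F'(u)=\exp(ru)$. It is locally a reparametrization of $F$, so it satisfies our hypotheses. Its tube $\mathcal T$ is $\mathcal D$ minus the zero section.

An outward normal of $F'$ has the principal curvature $-1$ on an $(n-2)$-plane. So equality holds in (10), and the fields $\sin(r-t)E_i$ are $N$-Jacobi fields for $F'$. Thus outward normals have rank at most $1<n-2$.

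By Lemma 5.1, a pass $(v,w)$ of $F'$ would have two inward ends with $T_v=T_w$. It would therefore be the image of a diameter of a single normal disc of radius $r$. Nearby paths lift to $\mathcal D$, with their ends on $\{|u|=r\}$. Those of length $<2r$ miss the zero section, so they are trivial. This contradicts the definition of a pass.

So $F'$ has no passes, and by Lemma 5.1 the exponential map is injective on $\mathcal D$ minus the zero section. A local diffeomorphism that is injective on a dense open set is injective. Hence $\Sigma$ is embedded, and focal rigidity applies.

*Identification of $\Sigma$.* For each unit normal $u$ of $\Sigma$, rigidity shows that $R(\cdot,u)u$ is the identity on $T\Sigma$. Since $m\ge k$ and $\mathrm{Ric}_k\ge k$, the least eigenvalue of this operator on $u^\perp$ is $1$. This fixes the scale of the metric.

In the unit sphere, the image of $\Sigma$ is a great subsphere. In a projective space, each normal space of $\Sigma$ contains, together with $u$, the $4$-eigenspace of $R(\cdot,u)u$. So it is a union of tangent spaces of projective lines. Its orthogonal complement is then tangent to a projective subspace, which must be the image of $\Sigma$.

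The $\pi/4$-tube around a linear subspace is an embedded hypersurface. The immersion $F$ maps onto it, and so covers it. ∎

### Proof of Theorem 1

Let $c=\mathrm{conj}_p\in[\pi/2,\pi]$, and let $N$ be the unit sphere of $T_pM$. The immersion $F(u)=\exp_p(cu/2)$ has focal radius at least $c/2\ge\pi/4$, so Theorem 2 applies.

In alternative 2, $M$ is the unit sphere or a projective space, and all the conclusions hold.

In alternative 1, $F$ is surjective on $\pi_i$ for $i\le n-k$. It is also null-homotopic, so $M$ is $(n-k)$-connected.

It remains to compute $\mathrm{inj}_p$ in alternative 1. If $c=\pi/2$, the normal injectivity radius of $F$ is at least $c/2$. If $c>\pi/2$, apply Theorem 3 with any $r\in(\pi/4,c/2)$. By (10), all $k$-traces of the shape operator have absolute value at most $k<k\tan r$. This verifies (1), and it also rules out an eigenvalue $\tan r$ of multiplicity $\ge k$. So the normal injectivity radius is again at least $c/2$.

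Thus $\exp_p$ is injective on $\{0<|u|<c\}$. Being a local diffeomorphism on $\{|u|<c\}$, it is injective there too. Hence $\mathrm{inj}_p=c$.

Finally, if $k\le n/2$, a closed $(n-k)$-connected $n$-manifold is a homotopy sphere by Poincaré duality, and so is homeomorphic to $S^n$. ∎

## References

* [B] J.-M. Bony, *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier 19 (1969).
* [BS] S. Brendle, R. Schoen, *Classification of manifolds with weakly 1/4-pinched curvatures*, Acta Math. 200 (2008).
* [CG] J. Cheeger, D. Gromoll, *On the lower bound for the injectivity radius of 1/4-pinched Riemannian manifolds*, J. Differential Geom. 15 (1980).
* [CW] T.-K. A. Chow, J. Wan, *Sharp focal radius estimate and rigidity of hypersurfaces in manifolds with positive curvature*, arXiv:2606.02829.
* [F] H. Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959).
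* [Ge] J. Ge, *Gehring link problem, focal radius and over-torical width*, arXiv:2102.05901.
* [GG] D. Gromoll, K. Grove, *A generalization of Berger's rigidity theorem for positively curved manifolds*, Ann. Sci. École Norm. Sup. 20 (1987).
* [GM] D. Gromoll, W. Meyer, *On differentiable functions with isolated critical points*, Topology 8 (1969).
* [Gr] M. Gromov, *Four lectures on scalar curvature*, arXiv:1908.10612.
* [GW1] L. Guijarro, F. Wilhelm, *Focal radius, rigidity, and lower curvature bounds*, Proc. London Math. Soc. 116 (2018); arXiv:1603.04050.
* [GW2] L. Guijarro, F. Wilhelm, *A softer connectivity principle*, arXiv:1812.01021.
* [HKKZ] S. Hirsch, D. Kazaras, M. Khuri, Y. Zhang, *Rigid comparison geometry for Riemannian bands and open incomplete manifolds*, arXiv:2209.12857.
* [KS] W. Klingenberg, T. Sakai, *Injectivity radius estimate for 1/4-pinched manifolds*, Arch. Math. 34 (1980).
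* [M] J. Milnor, *Morse Theory*, Princeton University Press, 1963.
* [S] B. Schmidt, *Positively curved manifolds with large conjugate radius*, J. Topol. Anal. 5 (2013).
* [W1] B. Wilking, *Index parity of closed geodesics and rigidity of Hopf fibrations*, Invent. Math. 144 (2001).
* [W2] B. Wilking, *Torus actions on manifolds of positive sectional curvature*, Acta Math. 191 (2003).
* [X] C. Xia, *A generalization of the classical sphere theorem*, Proc. Amer. Math. Soc. 125 (1997).
* [Z] J. Zhu, *Width estimate and doubly warped product*, Trans. Amer. Math. Soc. 374 (2021); arXiv:2003.01315.
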